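\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{mainrmk}{\sc Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\e}{\epsilon}
\newcommand{\half}{\tfrac12}

\title{Prescribing Ricci curvature on a Product of Spheres with One Large Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence theorem of Buttsworth and Krishnan for the prescribed Ricci curvature equation on $\Sph^{d_1+1}\times\Sph^{d_2}$, $d_i\ge2$. As the second factor becomes large, the equation splits into Hamilton's scalar ODE and a linear equation, and the implicit function theorem then provides a solution. The proof also removes two of the hypotheses on the prescribed tensor.
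\end{abstract}

\maketitle

\section{Introduction}

Given a symmetric $(0,2)$-tensor field $T$ on a manifold $M$, the prescribed Ricci curvature problem asks whether $T=\Ric(\g)$ for some Riemannian metric $\g$. DeTurck \cite{DeTurck81} showed that the answer is yes locally, wherever $T$ is non-degenerate. On a closed manifold, however, large multiples of a positive definite tensor are never Ricci tensors \cite{DeTurckKoiso,Hamilton84}, so one allows $T$ to be rescaled. Solutions of the rescaled problem have been found near certain Einstein metrics \cite{DeTurck85,Hamilton84} and on many homogeneous spaces; see the survey \cite{BP}.

In cohomogeneity one the problem becomes a system of ODEs. Cao and DeTurck \cite{CaoDeTurck} studied it on $\R^n$, Pulemotov \cite{Pulemotov16} on manifolds with boundary, and Verdiani and Ziller \cite{VZ24} near a singular orbit. On closed manifolds, Hamilton \cite{Hamilton84} treated a class of rotation and reflection invariant tensors on $\Sph^3$. Buttsworth and Krishnan \cite{BK} extended his existence result to $M=\Sph^{d_1+1}\times\Sph^{d_2}$, with $\SO(d_1+1)\times\SO(d_2+1)\times\Z_2$-invariant metrics
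\begin{equation}\label{ansatz}
\begin{aligned}
 T&=\dd t^2+T_1(t)\,\Omega_1^2+T_2(t)\,\Omega_2^2,\\
 \g&=h(t)^2\,\dd t^2+f_1(t)^2\,\Omega_1^2+f_2(t)^2\,\Omega_2^2,\qquad t\in[0,1].
\end{aligned}
\end{equation}
Here $\Omega_i^2$ is the unit round metric on $\Sph^{d_i}$, the values $t=0,1$ correspond to the poles of $\Sph^{d_1+1}$, and $\Z_2$ acts by $t\mapsto1-t$. We give a new proof of their theorem, in the following stronger form.

\begin{mainthm}\label{main}
Let $d_1,d_2\ge2$, and let $T$ be a smooth invariant metric on $M$ as in \eqref{ansatz}, with $T_1'<0$ on $(\half,1)$. Then there are constants $c_1,c_2>0$ and a smooth invariant metric $\g$ on $M$ such that
\begin{equation}\label{PRC}
 \Ric(\g)=c_1(\dd t^2+T_1\,\Omega_1^2)+c_2T_2\,\Omega_2^2 .
\end{equation}
Moreover, $f_1(\half)$ and $f_2(\half)$ can be any positive numbers for which $f_1(\half)/f_2(\half)$ is sufficiently small.
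\end{mainthm}

\begin{mainrmk}
The existence theorem of \cite{BK} is the first assertion, under the additional hypotheses that $T_2'\le0$ on $[\half,1]$ and $T_1''(\half)<0$. A remark in \cite{BK} notes that the construction there allows arbitrary positive values of $f_1(\half)$ and $\sup(1+(f_2')^2)/f_2^2$, and leaves open whether $f_1(\half)$ and $f_2(\half)$ can be specified instead. We specify the latter pair, but only when the ratio is small, and we make no claim about the rest of their family of solutions.
\end{mainrmk}

The proof in \cite{BK} uses Leray--Schauder degree theory to produce approximate solutions, a priori estimates to pass to a limit, and a separate regularity theorem to close up the limit at the singular orbits. We avoid all three steps by making the second factor large. If $f_2=\e^{-1/2}e^{\e u}$ and $\g_1=h^2\dd t^2+f_1^2\,\Omega_1^2$, then as $\e\to0$,
\[
 \Ric(\g)\longrightarrow\Ric(\g_1)+(d_2-1-\Delta_{\g_1}u)\,\Omega_2^2 .
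\]
In the limit, \eqref{PRC} thus consists of Hamilton's problem on $\Sph^{d_1+1}$, which determines $c_1$, and a Poisson equation, whose solvability determines $c_2$. We show that both constants are determined non-degenerately, so that the solution persists for small $\e>0$. Smoothness is built in, because we start the ODEs at a singular orbit.

Several ingredients come from earlier work. The scalar equation \eqref{Ham} and the idea of varying $c_1$ in it are Hamilton's. The use of the Bianchi identity in place of one of the equations follows \cite{BK,Pulemotov16}, and the last step of Lemma \ref{shoot} adapts an argument from \cite[Section 4]{BK}. Shooting from a singular orbit towards an orbit of reflection symmetry is familiar from Einstein metrics \cite{Bohm,FH}. What we add is the large-factor limit and the non-degeneracy in Lemma \ref{transverse}. Apart from standard formulas and ODE theory, we quote only the unstable manifold theorem.

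In Section \ref{prelim} we write the equations in a form that makes sense at $\e=0$. In Section \ref{reg} we solve them near a singular orbit. Section \ref{limit} treats the case $\e=0$, and Section \ref{final} completes the proof. The appendix contains the fact about singular ODEs that we need.

\section{Preliminaries}\label{prelim}

We abbreviate $n=d_1$ and $m=d_2$. Since $T_i(1-t)=T_i(t)$, the hypothesis of Theorem \ref{main} says that
\begin{equation}\label{mono}
 T_1'>0\quad\text{on }(0,\half).
\end{equation}

\subsection{Smoothness conditions}\label{smooth}
Near $t=0$ we use normal coordinates $x\in\R^{n+1}$ for $\dd t^2+T_1\Omega_1^2$, so that $t=|x|$. The metric $\g$ is smooth at $t=0$ if and only if $h$, $f_1/t$ and $f_2$ extend to smooth positive even functions of $t$ with $f_1'(0)=h(0)$; see \cite[Section 1.4]{Petersen}. In particular, $T_1/t^2$ and $T_2$ are smooth and even, and $T_1/t^2$ equals $1$ at $t=0$.

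\subsection{The Ricci tensor and the Bianchi identity}
Let a dot denote $h^{-1}\frac{\dd}{\dd t}$. The Ricci tensor of a doubly warped product is $R_0\,\dd t^2+R_1\,\Omega_1^2+R_2\,\Omega_2^2$, where
\[
 \frac{R_0}{h^2}=-n\frac{\ddot f_1}{f_1}-m\frac{\ddot f_2}{f_2},\qquad
 R_i=(d_i-1)(1-\dot f_i^2)-f_i\ddot f_i-d_j\frac{f_i\dot f_i\dot f_j}{f_j},\quad\{i,j\}=\{1,2\}.
\]
With $V=f_1^nf_2^m$, the contracted Bianchi identity $2\operatorname{div}\Ric=\dd\operatorname{scal}$ reads
\begin{equation}\label{Bianchi}
 \left(\frac{V^2R_0}{h^2}\right)'=V^2\left(\frac{nR_1'}{f_1^2}+\frac{mR_2'}{f_2^2}\right).
\end{equation}

\subsection{Rescaling the equations}
For $\e>0$, define $w,l,\rho,q$ by
\begin{equation}\label{vars}
 w=\frac{f_1}{h},\qquad l=\dot f_1,\qquad \sqrt{\e}\,\rho=\frac{f_1}{f_2},\qquad \e q=\frac{f_1\dot f_2}{f_2}.
\end{equation}
Then $f_1\ddot f_1=wl'$ and $f_1^2\ddot f_2/f_2=\e(wq'-lq+\e q^2)$, so
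\begin{equation}\label{Ricci}
\begin{aligned}
 w^2R_0&=-nwl'-m\e(wq'-lq+\e q^2),\\
 R_1&=(n-1)(1-l^2)-wl'-m\e lq,\\
 \rho^2R_2&=(m-1)\rho^2-wq'-(n-1)lq-m\e q^2.
\end{aligned}
\end{equation}
We will solve the system
\begin{subequations}\label{sys}
\begin{align}
 ww'&=\tfrac n2T_1'-(n-1)lw+m\e\left(\tfrac{c_2}{2c_1}\rho^2T_2'-qw\right),\label{sysw}\\
 wl'&=(n-1)(1-l^2)-c_1T_1-m\e lq,\label{sysl}\\
 w\rho'&=(l-\e q)\rho,\label{sysr}\\
 wq'&=(m-1-c_2T_2)\rho^2-(n-1)lq-m\e q^2.\label{sysq}
\end{align}
\end{subequations}
Equation \eqref{sysr} is a consequence of \eqref{vars}, while \eqref{sysl} and \eqref{sysq} say that $R_i=c_iT_i$ for $i=1,2$. Since
\[
 \left(\frac{V^2}{h^2}\right)'=\left(w^2f_1^{2n-2}f_2^{2m}\right)'=\frac{2V^2}{f_1^2}\big(ww'+(n-1)lw+m\e qw\big),
\]
equation \eqref{sysw} is \eqref{Bianchi} with $(R_0,R_1,R_2)$ replaced by $(c_1,c_1T_1,c_2T_2)$.

The system \eqref{sys} depends smoothly on $p=(c_1,c_2,\e)\in(0,\infty)\times\R^2$. From now on we allow all of these parameter values, including $\e\le0$.

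\section{Regularity at the Singular Orbit}\label{reg}

Substituting $w=tW$ and $\rho=tP$ turns \eqref{sys} into
\begin{equation}\label{Fuchs}
\begin{aligned}
 tq'&=W^{-1}\big((m-1-c_2T_2)t^2P^2-(n-1)lq-m\e q^2\big),\\
 tl'&=W^{-1}\big((n-1)(1-l^2)-c_1T_1-m\e lq\big),\\
 tW'&=\frac{nT_1'}{2tW}-W-(n-1)l+m\e\left(\frac{c_2\,tT_2'P^2}{2c_1W}-q\right),\\
 tP'&=\left(\frac{l-\e q}{W}-1\right)P.
\end{aligned}
\end{equation}
By Section \ref{smooth}, the right-hand side is smooth and even in $t$, and $T_1'/(2t)=1$ at $t=0$. Hence the right-hand side vanishes at $t=0$, $(q,l,W,P)=(0,1,1,1)$. Its Jacobian in $(q,l,W,P)$ at this point is lower triangular, with diagonal entries
\[
 -(n-1),\qquad -2(n-1),\qquad -(n+1),\qquad 0.
\]
By Proposition \ref{IVP}, there is a unique smooth solution near $t=0$ with this initial value. It is even in $t$ and depends smoothly on $p$.

Where $w>0$, the system \eqref{sys} is a regular ODE. We continue our solution to the maximal interval $(0,t_p)\subset(0,1)$ on which it exists with $w>0$. By standard ODE theory, the set $\{(t,p):0\le t<t_p\}$ is relatively open and the solution is smooth on it. Also $\rho>0$ on $(0,t_p)$, because \eqref{sysr} is linear in $\rho$. In what follows, $(w,l,\rho,q)$ always denotes this solution.

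\begin{prop}\label{metric}
Let $\e>0$, and set
\[
 f_2=\e^{-1/2}\exp\left(\e\int_0^t\frac qw\right),\qquad f_1=\sqrt\e\,\rho f_2,\qquad h=\frac{f_1}{w}.
\]
Then $\g$ is a smooth metric on $\{0\le t<t_p\}\subset M$ and satisfies \eqref{PRC} there. If in addition
\begin{equation}\label{close}
 t_p>\half\qquad\text{and}\qquad l(\half)=q(\half)=0,
\end{equation}
then $\g$ extends to a smooth invariant solution of \eqref{PRC} on $M$.
\end{prop}

\begin{proof}
Since $q$ is even and $q(0)=0$, the function $q/w$ is smooth and odd near $t=0$. So $f_2$, $f_1/t$ and $h$ are smooth, positive and even there, and $f_1'(0)=h(0)=1$. Thus $\g$ is smooth at $t=0$.

Equation \eqref{sysr} gives $f_1'/f_1=l/w$, so all of the relations \eqref{vars} hold. Therefore $R_i=c_iT_i$ for $i=1,2$. Comparing \eqref{sysw} with \eqref{Bianchi}, we find that $V^2h^{-2}(R_0-c_1)$ is constant. As $t\to0$, we have $V\to0$, while $R_0$ stays bounded because $\g$ is smooth. Hence $R_0=c_1$, which proves \eqref{PRC}.

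Since $T_i(1-t)=T_i(t)$, the function $t\mapsto(w,-l,\rho,-q)(1-t)$ also solves \eqref{sys}. If \eqref{close} holds, it agrees with our solution at $t=\half$. By uniqueness, $t_p=1$ and the two solutions coincide. It follows that $f_2$, $f_1$ and $h$ are even about $\half$. So $\g$ is invariant under the reflection, and is therefore smooth at $t=1$ as well.
\end{proof}

It remains to arrange \eqref{close} for some $\e>0$ and $c_1,c_2>0$.

\section{The Limiting Problem}\label{limit}

In this section $\e=0$, and we write $c=c_1$. The equations for $(w,l,\rho)$ now involve neither $q$ nor $c_2$. By the uniqueness in Proposition \ref{IVP}, applied to this subsystem, these three functions depend only on $c$ and $t$. So does their interval of existence $(0,t_p)$, because \eqref{sysq} is now linear in $q$.

For positive $\e$ we know that $R_0=c_1$. Letting $\e\to0$ in the first line of \eqref{Ricci}, and then using \eqref{sysl}, we obtain
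\begin{equation}\label{Ham}
 l'=-\frac cn\,w<0,\qquad (l')^2=\frac cn\big(cT_1+(n-1)(l^2-1)\big)\qquad\text{on }(0,t_p).
\end{equation}
The second of these is Hamilton's equation.

\subsection{The choice of $c_1$}

\begin{lemma}\label{shoot}
There is $c=c_1^*>0$ for which $t_p>\half$ and $l(\half)=0$.
\end{lemma}

\begin{proof}
By \eqref{Ham}, we have $|l'|\le C(1+|l|)$, where $C^2=\frac cn(c\max T_1+n-1)$. Since $l(0)=1$, Gronwall's inequality bounds $l$, $l'$ and $w$ on $(0,t_p)$, locally uniformly in $c$. If $t_p<1$, then $w$ cannot be bounded away from $0$ near $t_p$. Otherwise the linear equations \eqref{sysr} and \eqref{sysq} would bound $\rho$ and $q$, and the solution would continue past $t_p$.

Suppose that $t_p<\half$. By \eqref{mono} and \eqref{sysw}, near $t_p$ we have $w'>0$ whenever $w$ is sufficiently small. So $w$ is bounded away from $0$ near $t_p$, a contradiction. Thus $t_p\ge\half$ for every $c>0$.

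By the bound on $l'$, the limit
\[
 \Phi(c)=\lim_{t\uparrow1/2}l(t)
\]
exists locally uniformly in $c$, so $\Phi$ is continuous. As $c\to0$, we have $C\to0$ and hence $\Phi(c)\to1$. As $c\to\infty$, \eqref{Ham} shows that $l'\to-\infty$ uniformly on $[\frac14,\half)$, and since $l$ is decreasing, $\Phi(c)\to-\infty$. Choose $c$ with $\Phi(c)=0$.

If $cT_1(\half)\le n-1$, then \eqref{mono} and \eqref{Ham} give $|l'|\le C|l|$ on $(0,\half)$. This forces $l\ge e^{-Ct}$, contradicting $\Phi(c)=0$. Therefore
\[
 \lim_{t\uparrow1/2}\frac cn\,w(t)^2=cT_1(\half)-(n-1)>0,
\]
and the first paragraph of the proof shows that $t_p>\half$.
\end{proof}

\begin{lemma}\label{transverse}
At $c=c_1^*$, the function $b=\partial l/\partial c$ satisfies $b(\half)<0$.
\end{lemma}

\begin{proof}
Differentiating Hamilton's equation with respect to $c$ gives
\[
 2nl'b'=2cT_1+(n-1)(l^2-1)+2c(n-1)lb .
\]
By \eqref{Ham}, $nl'=-cw$ and $cT_1+(n-1)(l^2-1)=cw^2/n$. Using also $w\rho'=l\rho$, we find
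\[
 w\,(\rho^{n-1}b)'=\rho^{n-1}\big(wb'+(n-1)lb\big)=-\frac{\rho^{n-1}}2\left(T_1+\frac{w^2}n\right)<0
\]
on $(0,\half]$. Since $\rho^{n-1}b$ vanishes at $t=0$, it is negative at $t=\half$.
\end{proof}

\subsection{The choice of $c_2$}

\begin{lemma}\label{linear}
Let $c=c_1^*$. Then $q(\half)$ is an affine function of $c_2$ with negative slope, and it vanishes at some $c_2^*>0$.
\end{lemma}

\begin{proof}
Equations \eqref{sysr} and \eqref{sysq} give $w(\rho^{n-1}q)'=(m-1-c_2T_2)\rho^{n+1}$. Hence
\[
 \rho(\half)^{n-1}q(\half)=(m-1)\int_0^{1/2}\frac{\rho^{n+1}}{w}\,\dd t-c_2\int_0^{1/2}T_2\,\frac{\rho^{n+1}}{w}\,\dd t .
\]
Both integrals are finite, positive and independent of $c_2$, and $m-1>0$.
\end{proof}

\section{Existence}\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p^*=(c_1^*,c_2^*,0)$. By Lemma \ref{shoot}, $t_{p^*}>\half$. So for $p$ near $p^*$ we have $t_p>\half$, and the map
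\[
 \Psi(c_1,c_2,\e)=\big(l(\half),\,q(\half)\big)
\]
is smooth. By Lemmas \ref{shoot} and \ref{linear}, $\Psi(p^*)=0$. Since $l$ does not depend on $c_2$ when $\e=0$, the Jacobian of $\Psi$ with respect to $(c_1,c_2)$ at $p^*$ is triangular. Its diagonal entries are negative by Lemmas \ref{transverse} and \ref{linear}.

The implicit function theorem now gives smooth positive functions $c_1(\e)$ and $c_2(\e)$, defined near $\e=0$, with $\Psi(c_1(\e),c_2(\e),\e)=0$. This is \eqref{close}. For each small $\e>0$, Proposition \ref{metric} therefore provides a smooth invariant solution of \eqref{PRC} on $M$.

Finally, the ratio $f_1(\half)/f_2(\half)=\sqrt\e\,\rho(\half)$ is positive and continuous in $\e>0$, and tends to $0$ with $\e$. It therefore takes every sufficiently small positive value. Multiplying $\g$ by a constant does not change $\Ric(\g)$, and the last assertion follows.
\end{proof}

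\begin{mainrmk}
The only property of the second factor that we used is $\Ric(\Omega_2^2)=(m-1)\Omega_2^2$. After scaling $\Omega_2^2$, the proof applies with any closed Einstein manifold of positive scalar curvature in place of $\Sph^{d_2}$. This includes the isotropy irreducible factors considered in \cite[Section 2.2]{BK}.
\end{mainrmk}

\appendix
\section{A Singular Initial Value Problem}

The proposition below is of a well-known type; compare \cite{EW,FH}. Since we need smooth dependence on parameters, we deduce it from the unstable manifold theorem \cite[Section 9.2]{Teschl}, which we use in the following form. Suppose that $X_p$ is a smooth family of vector fields, each having a hyperbolic zero at the origin. Then, locally in $p$, the points whose backward $X_p$-orbits stay in a suitable small neighbourhood of the origin form a smooth invariant submanifold. This submanifold is tangent at the origin to the unstable subspace, and it depends smoothly on $p$.

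\begin{prop}\label{IVP}
Let $U\subset\R^k$ be open and $y_0\in\R^N$. Let $F(t,y,p)\in\R^N$ be smooth near $\{(0,y_0)\}\times U$ and even in $t$. Suppose that, for all $p\in U$, we have $F(0,y_0,p)=0$ and the eigenvalues of $A=\partial_yF(0,y_0,p)$ have non-positive real parts. Then
\[
 ty'=F(t,y,p),\qquad y(0)=y_0,
\]
has a unique smooth solution near $t=0$, and this solution is even. Locally in $p$, the solutions are defined on a common interval and are smooth in $(t,p)$.
\end{prop}

\begin{proof}
Write $y=y_0+tz$. Since $F$ and $\partial_tF$ vanish at $(0,y_0,p)$, Taylor's formula gives $F(t,y_0+tz,p)=tAz+t^2G(t,z,p)$ with $G$ smooth. The equation becomes
\[
 tz'=(A-I)z+tG(t,z,p).
\]
It says that the graph of $z$ is invariant under the vector field $X_p(t,z)=\big(t,\,(A-I)z+tG\big)$.

The linearisation of $X_p$ at the origin has the simple eigenvalue $1$, with eigenvector transverse to $\{t=0\}$. Its other eigenvalues are those of $A-I$, which have negative real parts. So the local unstable manifold is a graph $z=z(t,p)$, smooth in $(t,p)$, and this gives the required solutions.

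Conversely, any smooth solution has $(A-I)z(0)=0$, so $z(0)=0$. Its graph consists of orbits that tend to the origin in backward time, so near the origin it is the unstable manifold. This proves uniqueness. Since $y(-t)$ is also a solution, $y$ is even.
\end{proof}

\end{document}
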